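# Holomorphic one-forms on compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bound $\kappa(X)\le n-k$ for a compact complex $n$-fold carrying $k$ everywhere independent holomorphic 1-forms is proved without any Kähler hypothesis for $n\le 4$, and in every dimension for $k\le 2$ and for $k\ge n-1$.

## §1 Introduction

Let $X$ be a compact connected complex manifold of dimension $n$. We write $\mathcal M(X)$ for its field of meromorphic functions, $a(X)$ for the transcendence degree of this field, and $\kappa(X)\le a(X)$ for the Kodaira dimension. A subspace $V\subset H^0(X,\Omega^1_X)$ will be called *zero-free* if no nonzero element of $V$ has a zero. We are interested in how far such a subspace limits $\kappa(X)$.

Following the work [Z] on ample canonical bundles, Luo and Zhang [LZ] conjectured that $\kappa(X)\le n-\dim V$ for projective $X$, and proved this for threefolds. Hacon and Kovács [HK] treated smooth minimal varieties of general type. Popa and Schnell [PS] settled the projective case, and other proofs are in [W] and [V]. Pietig [P] has recently extended the main theorem of [PS] to compact Kähler manifolds. When a good minimal model exists, there are also structure theorems [Ch], [HWZ], [P].

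These arguments rest on the Albanese map and on Hodge theory. On an arbitrary compact complex manifold a holomorphic 1-form need not even be closed, and the relevant vanishing theorem is false (see §4). Still, one may hope for the following.

**Conjecture.** If a compact complex manifold $X$ of dimension $n$ has a zero-free subspace of dimension $k$, then $\kappa(X)\le n-k$.

We prove it at both ends of the range of $k$. The forms are never assumed to be closed.

**Theorem 1.** *The Conjecture holds for all $k$ if $a(X)\ge n-1$, or if $X$ is bimeromorphic to a Kähler manifold. In particular it holds for every compact complex manifold when $k\le 2$.*

**Theorem 2.** *A compact complex manifold of dimension $n$ with a zero-free subspace of dimension $n-1$ has Kodaira dimension at most $1$.*

Together they remove projectivity from the theorem of Luo and Zhang, and cover one more dimension.

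**Theorem 3.** *The Conjecture holds for all compact complex manifolds of dimension at most $4$.*

We do not prove the whole Conjecture. It remains open for $3\le k\le n-2$ outside the classes of Theorem 1.

The proof of Theorem 1 combines the Koszul complex used in [Z], [LZ], [HK] with the extraction of roots of pluricanonical forms used in [VZ], [PS]. The Kähler case is included because the same argument gives it. Theorem 2 needs different tools: integration over the fibres of the algebraic reduction, and the Poincaré metric on the leaves of a foliation.

## §2 Proof of Theorem 1

We first replace pluricanonical forms by canonical forms on a covering. For algebraic reductions we refer to [U, §3].

**Lemma 2.1.** *Assume $d=\kappa(X)\ge1$. There are a compact connected complex manifold $Z$, a projective manifold $W$ of dimension $a(X)$, and surjective morphisms*
$$\pi:Z\to X,\qquad f:Z\to W,\qquad h:W\to\mathbb P^d$$
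*such that $\pi$ is generically finite, $f$ has connected fibres, $f^*\mathcal M(W)=\mathcal M(Z)$, and $A=(hf)^*\mathcal O(1)$ is a subsheaf of $\pi^*K_X$. Moreover:*

*(a) if $a(X)\ge n-1$, we may take $f$ to be projective locally over $W$;*

*(b) if $X$ is bimeromorphic to a Kähler manifold, we may take $Z$ Kähler.*

*Proof.* Choose $s_0,\dots,s_d\in H^0(X,mK_X)$ such that the $s_i/s_0$ with $i\ge 1$ are algebraically independent. The equations $\tau_i^m=s_i$ define a finite covering of $X$ inside the total space of $K_X^{\oplus(d+1)}$. Let $Z$ be a resolution of one of its components, on which the subsheaf $A\subset\pi^*K_X$ generated by the $\tau_i$ is invertible. Then $(\tau_0:\dots:\tau_d)$ maps $Z$ onto $\mathbb P^d$. After modifications this map factors through a holomorphic algebraic reduction $f:Z\to W$, and $a(Z)=a(X)$. Finite coverings preserve the class of manifolds in (b), so (b) follows.

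In case (a), apply the flattening theorem [H]. After blowing up $W$ we obtain a possibly singular model $Z_1\to W$ whose fibres have dimension at most $1$. Every fibre has an ample line bundle. Its Chern class extends to the preimage of a small Stein neighbourhood, where $H^2(\mathcal O)=0$. It is therefore the class of a line bundle, which is relatively ample near that fibre. Finally, resolve $Z_1$ by blow-ups. ∎

Next comes a vanishing theorem. In case (a) the manifold $Z$ need not be Kähler, so we apply Hodge theory only locally over $W$. We use the following results of Saito on graded-polarizable mixed Hodge modules.

**(S1)** The direct image of a mixed Hodge module under a projective morphism of complex manifolds is strict, and its cohomology modules are mixed Hodge modules [Sa2, 2.14]. The functor $\operatorname{gr}^F\operatorname{DR}$ commutes with proper direct images [Sa1, 2.3.7].

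**(S2)** Let $j$ be the inclusion of the complement of a divisor. A mixed Hodge module whose perverse sheaf satisfies $P=Rj_*j^{-1}P$ is canonically determined by its restriction to that complement [Sa2, 2.11]. On a projective manifold, every polarizable integral variation of Hodge structure on the complement has such an extension, which is algebraic [Sa2, 3.27 and §4].

**(S3)** If $N$ is a mixed Hodge module on a projective manifold and $L$ is ample, then $\mathbb H^i(\operatorname{gr}^F\operatorname{DR}(N)\otimes L^{-1})=0$ for $i<0$ [Sa2, 2.33].

**Proposition 2.2.** *In cases (a) and (b), after blowing up $Z$, there is a simple normal crossing divisor $E\subset Z$ such that*
$$H^q(Z,\Omega_Z^p(\log E)\otimes A^{-1})=0\qquad\text{for }p+q<d .$$

*Proof.* (a) Put $a=\dim W$ and $c=n-a\le1$. Choose a divisor $\Delta'\subset W$ outside which $f$ is smooth. There the local systems $\mathbb V^b=R^bf_*\mathbb Q$ are globally polarizable variations of Hodge structure, since the fibres are points or curves.

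Choose a hypersurface $\Delta\subset\mathbb P^d$ outside which all the sheaves $R^l(h|_{W\setminus\Delta'})_*\mathbb V^b$ are locally constant. Put $W^0=W\setminus(\Delta'\cup h^{-1}\Delta)$ and $U=f^{-1}(W^0)$. After blow-ups outside $U$, the set $E=Z\setminus U$ is a simple normal crossing divisor, and $f$ is still locally projective.

Let $M$ be the mixed Hodge module $j_*\mathbb Q^H_U[n]$, where $j:U\to Z$. It satisfies
$$\operatorname{gr}^F_{-p}\operatorname{DR}(M)\simeq\Omega^p_Z(\log E)[n-p].$$
By (S1), the filtered direct image of $M$ under $f$ is strict, and its cohomology modules $M^i$ are mixed Hodge modules locally on $W$. The perverse sheaf of $M^i$ is $Rj'_*\mathbb V^{i+c}[a]$, where $j':W^0\to W$. By (S2), $M^i$ is globally the algebraic mixed Hodge module $j'_*\mathbb V^{i+c}[a]$. It vanishes for $i<-c$.

Over $\mathbb P^d\setminus\Delta$, the complex $R(h|_{W^0})_*\mathbb V^{i+c}[a]$ has locally constant cohomology sheaves, in degrees $\ge-a$. So it lies in perverse degrees $\ge d-a$, and the same holds for its direct image to $\mathbb P^d$. Thus $\mathcal H^lh_*M^i=0$ for $l<d-a$.

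Apply (S3) to these modules with $L=\mathcal O(1)$. The spectral sequences for $h$ and $f$ give
$$\mathbb H^e(Z,\operatorname{gr}^F\operatorname{DR}(M)\otimes A^{-1})=0\qquad\text{for }e<-c+d-a=d-n.$$
This is the assertion, with $e=p+q-n$.

(b) We follow the method of [EV]. Put $g=hf$. Choose a hypersurface $\Delta\subset\mathbb P^d$ outside which $g$ is smooth, and blow up so that $g^{-1}\Delta$ has simple normal crossings. Let $Q$ be a general quadric and $E=g^{-1}(\Delta\cup Q)$. Let $N$ be the rank one local system on $\mathbb P^d\setminus Q$ with monodromy $-1$. Deligne's degeneration theorem on the double covering of $Z$ branched along $g^*Q$ gives
$$\sum_{p+q=e}h^q(Z,\Omega^p_Z(\log E)\otimes A^{-1})=\dim H^e(Z\setminus E,g^*N).$$

Let $P^b$ be the total direct image of $R^bg_*\mathbb C[d]$ from $\mathbb P^d\setminus\Delta$ to $\mathbb P^d$. It is perverse. The quadric is transverse to its strata and $N$ has nontrivial monodromy, so
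$$\mathbb H^i(\mathbb P^d\setminus Q,P^b\otimes N)=\mathbb H^i_c(\mathbb P^d\setminus Q,P^b\otimes N).$$
The right side is zero for $i<0$ by Artin's vanishing theorem. The Leray spectral sequence now gives $H^e(Z\setminus E,g^*N)=0$ for $e<d$. ∎

**Theorem 2.3 = Theorem 1.** *Let $V$ be zero-free of dimension $k$. If $a(X)\ge n-1$, or $X$ is bimeromorphic to a Kähler manifold, or $k\le2$, then $\kappa(X)\le n-k$.*

*Proof.* Put $r=n-k$ and suppose $d=\kappa(X)>r$. If $k\le2$, then $a(X)\ge d\ge n-1$. So Proposition 2.2 applies in all cases.

Let $\omega_1,\dots,\omega_k$ be a basis of $V$. Since $V\otimes\mathcal O_X$ is a subbundle of $\Omega^1_X$, the Koszul complex
$$0\to S^rV\otimes\mathcal O_X\to S^{r-1}V\otimes\Omega^1_X\to\dots\to\Omega^r_X\xrightarrow{\ \wedge\,\omega_1\wedge\dots\wedge\omega_k\ }K_X\to0$$
is exact. On $Z$ consider the complexes, in degrees $0\le p\le r$,
$$C^p=S^{r-p}V\otimes\pi^*\Omega^p_X\otimes A^{-1},\qquad C'^p=S^{r-p}V\otimes\Omega^p_Z(\log E)\otimes A^{-1}.$$
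Both have the Koszul differential, and pulling back forms gives a morphism $C\to C'$.

By exactness, $\mathbb H^r(C)=H^0(Z,\pi^*K_X\otimes A^{-1})$, which is nonzero. By Proposition 2.2, $\mathbb H^r(C')=0$. But wedging with $\omega_1\wedge\dots\wedge\omega_k$ shows that the injection
$$H^0(Z,\pi^*K_X\otimes A^{-1})\to H^0(Z,K_Z(E)\otimes A^{-1})$$
factors through $\mathbb H^r(C')$. This is a contradiction. ∎

## §3 Proof of Theorem 2

In this section $n\ge2$, and $V$ is zero-free with basis $\omega_1,\dots,\omega_{n-1}$. Put $\Omega_0=\omega_1\wedge\dots\wedge\omega_{n-1}$. The common kernel $\mathcal D\subset T_X$ of these forms is a regular foliation by curves. Wedging with $\Omega_0$ gives
$$0\to V\otimes\mathcal O_X\to\Omega^1_X\to K_X\to0,\tag{1}$$
so $K_X=\mathcal D^*$ and $T_X/\mathcal D=V^*\otimes\mathcal O_X$. A prime divisor is called *invariant* if it is a union of leaves.

The argument depends on whether meromorphic functions vary along the leaves. If they do, the sequence (1) can be pushed down to a projective manifold.

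**Proposition 3.1.** *If some $\chi\in\mathcal M(X)$ satisfies $d\chi\wedge\Omega_0\ne0$, then $\kappa(X)\le1$.*

*Proof.* Suppose $d=\kappa(X)\ge2$ and use Lemma 2.1. Put $B=h^*\mathcal O(1)$, $\mathbb K=\mathcal M(W)=\mathcal M(Z)$, $a=\dim W$ and $c=n-a$. By Theorem 1 we may assume $c>0$. We omit pullbacks of forms from the notation.

The forms $\omega_1,\dots,\omega_{n-1},d\chi$ are a $\mathbb K$-basis of the meromorphic 1-forms on $Z$. Let $y_1,\dots,y_a$ be a transcendence basis of $\mathbb K$. After renumbering, $\omega_1,\dots,\omega_c,dy_1,\dots,dy_a$ is also such a basis. Put
$$\sigma=\omega_1\wedge\dots\wedge\omega_c,\qquad\Theta=i^{c^2}\sigma\wedge\bar\sigma .$$
Expanding in this basis gives
$$d\sigma=\tau\wedge\sigma+(\text{terms containing at least two of the }dy_l),\tag{2}$$
where $\tau$ is a rational 1-form on $W$. For $j>c$ we can also write
$$\omega_j=\sum_{l\le c}\chi_{jl}\,\omega_l+\theta_j,$$
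with $\chi_{jl}\in\mathbb K$ and $\theta_j$ a rational 1-form on $W$. Let $W^0\subset W$ be a dense Zariski open set over which $f$ is smooth, all these coefficients are regular, and $\sigma$ is not identically zero on any fibre.

*Step 1: $\tau=0$, and the $\chi_{jl}$ are constant.* Put $v=f_*\Theta$, a positive function on $W^0$. The last terms of (2) do not contribute to integrals over fibres, so $\partial v=v\tau$. Hence $\log v$ is pluriharmonic, and the functions $v$ and $|\chi_{jl}|^2v$ are plurisubharmonic.

Each of these functions is the fibre integral of $i^{c^2}\sigma'\wedge\bar\sigma'$ for a holomorphic $c$-form $\sigma'$ on $Z$. For $|\chi_{jl}|^2v$, replace $\omega_l$ by $\omega_j$ in $\sigma$. Such integrals are bounded. Indeed, by flattening the general fibres belong to a compact analytic family of cycles, and integration over such a family is continuous [Ba].

So these functions extend plurisubharmonically to $W$, and they are constant. This proves Step 1.

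After a change of basis of $V$ we now have $\omega_j=f^*\theta_j$ for $j>c$. Each $\theta_j$ is holomorphic on $W$, because its pullback is. (Every prime divisor of $W$ is dominated by a divisor of $Z$, at whose general point $f$ has the form $(z_1^e,z_2,\dots,z_a)$. A pole would therefore persist.)

*Step 2: pushing down.* A smooth splitting of (1) is a $K_X^{-1}$-valued $(1,0)$-form. Pull it back to $Z$ and apply $\pi^*K_X^{-1}\to A^{-1}$. We obtain a smooth $A^{-1}$-valued $(1,0)$-form $\eta$ with
$$\eta\wedge\Omega_0=\varepsilon,\qquad\bar\partial\eta=\sum_{j=1}^{n-1}\omega_j\wedge\alpha_j .$$
Here $0\ne\varepsilon\in H^0(Z,K_Z\otimes A^{-1})$, and the $\alpha_j$ are smooth $A^{-1}$-valued $(0,1)$-forms. Define $B^{-1}$-valued currents on $W$ by
$$\eta'=f_*(\eta\wedge\Theta),\qquad\alpha'_j=f_*(\alpha_j\wedge\Theta).$$

The direct image of a smooth form has $L^1$ coefficients, since preimages of null sets are null. This applies to $\eta'$, to $\alpha_j'$, and to their $\bar\partial$-derivatives. So identities among them can be checked on $W^0$.

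Since $\tau=0$, each term of $\bar\partial\Theta$ contains two of the $d\bar y_l$. The current $f_*(\eta\wedge\bar\partial\Theta)$ has type $(1,1)$, so it is zero. Also $\omega_j\wedge\Theta=0$ for $j\le c$. Therefore
$$\bar\partial\eta'=\sum_{j>c}\theta_j\wedge\alpha'_j .$$
Apply $\bar\partial$ again. The $\theta_j$ are generically independent, so $\bar\partial\alpha'_j=0$ for $j>c$.

*Step 3: the contradiction.* The bundle $B$ is globally generated and maps $W$ onto a variety of dimension at least $2$. So $H^1(W,B^{-1})=0$ by Mumford's theorem [Mu]. Write $\alpha_j'=\bar\partial\gamma_j$ for $j>c$. Then
$$\zeta=\eta'+\sum_{j>c}\gamma_j\theta_j$$
is $\bar\partial$-closed, and hence lies in $H^0(W,\Omega_W^1\otimes B^{-1})$.

We can write $\varepsilon=f^*\varepsilon_W\wedge\sigma$, with $\varepsilon_W$ a nonzero rational section of $K_W\otimes B^{-1}$. Then
$$\zeta\wedge\theta_{c+1}\wedge\dots\wedge\theta_{n-1}=\pm v\,\varepsilon_W,$$
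so $\zeta\ne0$.

Let $b_0,b_1,b_2\in H^0(W,B)$ be three coordinates of $\mathbb P^d$. The holomorphic 1-forms $b_l\zeta$ are closed, because $W$ is projective. Hence $d(b_l/b_0)\wedge\zeta=0$ for $l=1,2$. This contradicts $d(b_1/b_0)\wedge d(b_2/b_0)\neq0$. ∎

In the opposite case the algebraic reduction is smooth. Call a real vector field *admissible* if it is of the form $w+\bar w$, where $w$ is a smooth $(1,0)$-field on $X$ with all $\omega_j(w)$ constant. Admissible fields span every tangent space, so their flows generate a transitive group. The use of such flows is borrowed from the theory of transversely parallelizable foliations [Mo].

**Lemma 3.2.** *Assume $d\chi\wedge\Omega_0=0$ for all $\chi\in\mathcal M(X)$. Then there is a holomorphic submersion $\psi:X\to Y$ with connected fibres onto a projective manifold, such that $\mathcal M(X)=\psi^*\mathcal M(Y)$, $T_Y$ is globally generated, and $\pi_1(Y)$ is abelian.*

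*Proof.* For $\chi\in\mathcal M(X)$ we have $d\chi=\sum\chi_j\omega_j$ with $\chi_j\in\mathcal M(X)$. Let $\mathcal F\subset T_X$ be the sheaf of vector fields annihilating $\mathcal M(X)$. It is a possibly singular foliation of rank $n-a(X)$ containing $\mathcal D$.

Let $w_j$ be local holomorphic fields with $\omega_l(w_j)=\delta_{jl}$. Since $w_j\chi=\chi_j\in\mathcal M(X)$, we get $[w_j,\mathcal F]\subset\mathcal F$. So the singular set of $\mathcal F$ is preserved by the local flows of the $w_j$ and of $\mathcal D$. These fields span $T_X$, so the singular set is empty. The same relation shows that admissible flows preserve $\mathcal F$.

A general fibre of the algebraic reduction gives a compact irreducible analytic subset of $X$ of dimension $n-a(X)$ tangent to $\mathcal F$. This is a compact leaf. By transitivity all leaves are compact.

The elements of $V^*$ induce holonomy invariant sections which generate $T_X/\mathcal F$. A holonomy germ fixes a point and commutes with their flows, so it is trivial. By Reeb stability the leaves are the fibres of a submersion $\psi:X\to Y$.

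By construction $\mathcal M(X)=\psi^*\mathcal M(Y)$, $a(Y)=\dim Y$, and $V^*$ generates $T_Y$. A homogeneous Moishezon manifold is projective [GR]. It is then the product of an abelian variety and a rational homogeneous manifold [BR], so $\pi_1(Y)$ is abelian. ∎

Call a prime divisor *vertical* if it is the preimage of a divisor of $Y$.

**Lemma 3.3.** *In the situation of Lemma 3.2, suppose some $0\neq s\in H^0(X,mK_X)$ has divisor $mE+\psi^*\Delta$, where $E,\Delta\ge0$ are integral and $E$ has no vertical component. Then $\kappa(X)=0$.*

*Proof.* We may assume $a=\dim Y>0$. Put $L=K_{X/Y}(-E)$ and $N=\mathcal O_Y(\Delta-mK_Y)$. The section $s$ identifies $L^m$ with $\psi^*N$.

For a local generator $\nu$ of $N$, the equation $\lambda^m=\nu$ in $L$ defines an étale $\mu_m$-covering $X_\nu$ of the corresponding part of $X$. It carries a tautological relative holomorphic form $\lambda_\nu$ of top degree. The cohomology classes of $\lambda_\nu$ on the fibres give a holomorphic section $[\lambda_\nu]$ of $\mathbb L_\nu\otimes\mathcal O_Y$. Here $\mathbb L_\nu$ is the local system of middle cohomology classes on which $\mu_m$ acts by its standard character. This section is nonzero, since $\int\lambda_\nu\wedge\bar\lambda_\nu\ne0$ on a general fibre.

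If $\nu'=\gamma\nu$, a local root $\gamma^{1/m}$ identifies $X_\nu$ with $X_{\nu'}$, and $\lambda_{\nu'}$ with $\gamma^{1/m}\lambda_\nu$. Another root changes the identification $\mathbb L_\nu\cong\mathbb L_{\nu'}$ by a scalar in $\mu_m$. So the $\mathbb L_\nu^{\otimes m}$ glue to a local system $\mathbb L$ on $Y$, and $\nu\mapsto[\lambda_\nu]^{\otimes m}$ is a nonzero homomorphism $N\to\mathbb L\otimes\mathcal O_Y$.

As $\pi_1(Y)$ is abelian, $\mathbb L$ is an iterated extension of local systems of rank one. Hence $N$ maps nontrivially to a flat line bundle, and $N\cdot H^{a-1}\le0$ for $H$ ample. Since $-K_Y$ is globally generated, this forces $\Delta=0$.

Every section of $lmK_X$ is $s^l\psi^*\chi$ for some $\chi\in\mathcal M(Y)$. Since $E$ has no vertical component, $\chi$ has no poles, and so it is constant. ∎

With $m=1$ this settles the case $H^0(X,K_X)\ne0$. For the next three statements we assume
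$$H^0(X,K_X)=0.\tag{3}$$
Then the product of $d\omega_j$ with any $n-2$ of the $\omega_l$ vanishes. So $d\omega_j$ is a global section of $\bigwedge^2V\otimes\mathcal O_X$, that is, $d\omega_j\in\bigwedge^2V$. In a foliation chart, the $\omega_j$ therefore involve only the transverse coordinates. Each $\xi\in V^*$ is a holomorphic vector field on the local leaf spaces, and admissible flows preserve $\mathcal D$.

**Lemma 3.4.** *Under (3), every invariant prime divisor $E$ is the polar set of a meromorphic function.*

*Proof.* In foliation charts $U_\alpha$, choose reduced equations $e_\alpha$ of $E$ depending only on the transverse coordinates. Choose $\xi\in V^*$ not tangent to $E$. For $l\ge1$, the function $\xi^{l-1}(\xi e_\alpha/e_\alpha)$ has a pole of order exactly $l$ along $E$, and no other pole. On overlaps these functions differ by holomorphic functions, so they define a class in $H^1(X,\mathcal O_X)$. This space has finite dimension. Hence some nontrivial linear combination of them is the principal part of a global meromorphic function. ∎

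It remains to deal with pluricanonical divisors that cross the leaves. Put $T_0=i^{(n-1)^2}\Omega_0\wedge\bar\Omega_0$. This closed form is nonnegative on every divisor, and it has positive integral over every prime divisor which is not invariant.

**Lemma 3.5.** *Assume (3), and assume that some $\Sigma\in|mK_X|$ has a component which is not invariant. Then all leaves are hyperbolic, and their Poincaré metrics form a smooth Hermitian metric on $\mathcal D$.*

*Proof.* Choose admissible fields $w_1,\dots,w_N$ spanning all tangent spaces, and let $\Phi_u$ be the time one flow of $\sum u_jw_j$. For $u$ in a small ball, $u\mapsto\Phi_u(x)$ is a submersion for every $x$.

Let $T$ be the closed current defined by a nonzero invariant transverse measure. Average the currents $\Phi_{u*}T$ against a smooth probability density supported in this ball and positive at $0$. The result is a smooth closed form $\rho_1T_0$ cohomologous to $T$, with $\rho_1\ge0$ and $\rho_1\not\equiv0$. Each further averaging extends the set where the coefficient is positive by a fixed distance. So $T$ is cohomologous to a closed form $\rho_2T_0$ with $\rho_2>0$ everywhere, and
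$$c_1(\mathcal D)\cdot T=-\frac1m\int_\Sigma\rho_2T_0<0 .$$

Candel's theorem [C, Theorem 4.1] says that if every invariant transverse measure of a compact oriented surface lamination has negative Euler characteristic, then any leafwise metric is conformal, by a continuous factor, to one of curvature $-1$. Thus the Poincaré metric is $e^{2\rho}\gamma$, where $\gamma$ is a smooth Hermitian metric on $\mathcal D$ and $\rho$ is continuous on $X$.

To see that $\rho$ is smooth, fix $x\in X$ and let $\Lambda$ be its leaf, which has bounded geometry. Put $\gamma_u=\Phi_u^*\gamma|_\Lambda$, with Gaussian curvature $k_u$. The function $\rho\circ\Phi_u|_\Lambda$ is a bounded solution of
$$\Delta_{\gamma_u}\rho'-k_u-e^{2\rho'}=0 .$$
It is the only bounded solution, since any such solution gives a complete conformal metric of curvature $-1$.

The left side is a smooth map of $(u,\rho')\in\mathbb R^N\times C^{2,1/2}_b(\Lambda)$ into $C^{0,1/2}_b(\Lambda)$, where the subscript denotes uniformly bounded Hölder norms. Interior estimates give $\rho|_\Lambda\in C^{2,1/2}_b$. The derivative at this point, $\Delta_\gamma-2e^{2\rho}$, is invertible by the maximum principle and the Schauder estimates. By the implicit function theorem, $u\mapsto\rho(\Phi_u(x))$ is smooth near $0$. So $\rho$ is smooth near $x$. ∎

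The first step of the next proof is Schumacher's computation [Sc]. On Kähler manifolds, the semipositivity it gives is a special case of a theorem of Brunella [Br].

**Proposition 3.6.** *Under the hypotheses of Lemma 3.5, no pluricanonical divisor has an invariant component.*

*Proof.* In a foliation chart with leaf coordinate $z$, write the Poincaré metric as $e^\varphi|dz|^2$, scaled so that $\varphi_{z\bar z}=e^\varphi$. The smooth form $\vartheta=i\partial\bar\partial\varphi$ represents $2\pi c_1(K_X)$ and is positive on $\mathcal D$.

Fix $0\ne\xi\in V^*$. Let $w$ be its lift to $T_X$ that is $\vartheta$-orthogonal to $\mathcal D$. Let $q$ be the value on $w$ of the Hermitian form of $\vartheta$. Thus $q$ is a smooth real function on $X$. In transverse coordinates $t=t_1,t_2,\dots,t_{n-1}$ with $\xi=\partial_t$, we have
$$w=\partial_t+b\,\partial_z,\qquad b=-e^{-\varphi}\varphi_{t\bar z},\qquad q=\varphi_{t\bar t}+b\,\varphi_{z\bar t}.$$

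*Step 1: $q\ge0$.* Differentiating $\varphi_{z\bar z}=e^\varphi$ in $t$ gives $b_z+b\varphi_z+\varphi_t=0$. Differentiating this in $\bar z$ and in $\bar t$ gives
$$b_{z\bar z}+\varphi_zb_{\bar z}=0,\qquad b_{z\bar t}+\varphi_zb_{\bar t}=-q.\tag{4}$$
From the definitions, $q_{\bar z}=-e^\varphi(b_{\bar t}+\bar b\,b_{\bar z})$. So (4) yields
$$q_{z\bar z}=e^\varphi\,(q-|b_{\bar z}|^2).$$
At a minimum of $q$ the left side is nonnegative, so $q\ge0$. As $\xi$ was arbitrary, $\vartheta\ge0$.

*Step 2: $q=0$.* Let $\omega_\xi\in\bigwedge^{n-2}V$ be the contraction of $\Omega_0$ with $\xi$. Then $d\omega_\xi$ is a constant multiple of $\Omega_0$. The constant is zero, for otherwise $T_0$ would be exact, whereas $\int_\Sigma T_0>0$. So
$$\Theta_\xi=i^{(n-2)^2}\omega_\xi\wedge\bar\omega_\xi$$
is closed and positive. Locally $\omega_\xi$ is a nowhere zero multiple of $dt_2\wedge\dots\wedge dt_{n-1}$.

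The forms $\alpha=\bar\partial b$ and $\beta=\partial\alpha+\partial\varphi\wedge\alpha$ are the local expressions of global $\mathcal D$-valued forms, namely $\bar\partial w$ and its Chern derivative. Stokes' theorem for $e^\varphi\beta\wedge\bar\alpha\wedge\Theta_\xi$ gives
$$\int_Xe^\varphi\,\beta\wedge\bar\beta\wedge\Theta_\xi=\int_Xe^\varphi\,\vartheta\wedge i\bar\alpha\wedge\alpha\wedge\Theta_\xi\ \ge0 .$$
By (4), $\beta_{z\bar z}=0$ and $\beta_{z\bar t}=-q$. Therefore
$$\beta\wedge\bar\beta\wedge\Theta_\xi=-\big(q^2+|\beta_{t\bar z}|^2\big)\;i\,dz\wedge d\bar z\wedge i\,dt\wedge d\bar t\wedge\Theta_\xi .$$
It follows that $q=0$. This holds for every $\xi$, so $\vartheta$ has rank one and $\vartheta^2=0$.

*Step 3.* For any $\Sigma'\in|m'K_X|$ and any $\xi\neq 0$, we now have
$$\int_{\Sigma'}\vartheta\wedge\Theta_\xi=\frac{m'}{2\pi}\int_X\vartheta^2\wedge\Theta_\xi=0 .$$
Every component of $\Sigma'$ contributes a nonnegative amount. An invariant component would contribute a positive amount for $\xi$ not tangent to it. So there is no invariant component. ∎

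**Theorem 3.7 = Theorem 2.** *If $X$ has a zero-free subspace of dimension $n-1$, then $\kappa(X)\le1$.*

*Proof.* Suppose $\kappa(X)\ge2$. By Proposition 3.1, all meromorphic functions are constant along the leaves, so Lemma 3.2 applies. Lemma 3.3 with $m=1$ shows that (3) holds.

Choose linearly independent $s_0,s_1\in H^0(X,mK_X)$. The function $s_1/s_0$ is nonconstant, and its zero divisor is invariant. So $\operatorname{div}(s_1)$ has an invariant component. By Proposition 3.6, all components of $\operatorname{div}(s_1)$ are then invariant. By Lemma 3.4 and $\mathcal M(X)=\psi^*\mathcal M(Y)$, they are vertical. Lemma 3.3 with $E=0$ now gives $\kappa(X)=0$, a contradiction. ∎

## §4 Fourfolds and the remaining range

**Theorem 4.1 = Theorem 3.** *If a compact complex manifold $X$ of dimension $n\le4$ has a zero-free subspace of dimension $k$, then $\kappa(X)\le n-k$.*

*Proof.* If $k=n$, then $K_X$ is trivial. Otherwise $k\le2$ or $k=n-1$, and Theorem 1 or Theorem 2 applies. ∎

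The bound is attained for every $n$ and $k$ by the product of a variety of general type with a compact complex parallelizable manifold of dimension $k$. For instance, the product of a curve of genus at least $2$ with the Iwasawa manifold is a non-Kähler fourfold with $k=3$ and $\kappa=1$, whose forms are not all closed.

**Question.** Can a compact complex fivefold with $\kappa(X)=a(X)=3$ carry three everywhere independent holomorphic 1-forms?

This is the only case of the Conjecture left in dimension $5$. It cannot be settled by simply dropping the hypotheses of Proposition 2.2. The following variant of the classical twistor families of tori (see [So]) shows why.

**Example.** On $\mathbb P^2$, let $\ell=\mathcal O(-1)\subset\mathcal O^{3}$ be the tautological bundle and $\mathcal Q$ the quotient. Using the standard Hermitian product, each $\lambda\in\mathbb Z[i]^3$ gives a holomorphic section
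$$(\lambda\bmod\ell,\ \langle\,\cdot\,,\lambda\rangle|_\ell)$$
of $\mathcal Q\oplus\mathcal O(1)$. These sections form a lattice in every fibre. The quotient is a family $g:Z\to\mathbb P^2$ of three-dimensional tori with $R^1g_*\mathcal O_Z=\mathcal O(1)\oplus\mathcal Q$. Hence $H^1(Z,g^*\mathcal O(-1))\ne0$, although $g^*\mathcal O(1)$ is globally generated and defines a map onto a surface.
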